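# Location of the Attachment Transition and the Low Temperature Phases of a Polymer near an Attractive Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an undirected self-attracting self-avoiding walk in a half space has a bounded number of wall contacts up to a strictly positive wall attraction, in every dimension $d\ge2$ and for every solvent quality. The surface-attached globule phase therefore cannot begin at zero attraction. This decides between two competing phase diagrams. We then also allow bonds longer than the lattice spacing, with arbitrarily small weight. For this chain we establish at low temperature the desorbed collapsed, surface-attached globule and, for $d\ge3$, adsorbed collapsed phases. We obtain their surface free energies and shapes to leading order, and locate the attachment and adsorption thresholds up to constant factors.

## I. Introduction

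A long polymer in a poor solvent forms a dense globule. An attractive wall competes with this self-attraction, and a strong enough wall spreads the chain into a film. Singh, Giri and Kumar [1] suggested an intermediate state, the surface-attached globule, which rests on the wall like a partially wetting drop.

Rajesh, Dhar, Giri, Kumar and Singh [2] proposed a full phase diagram on the basis of phenomenological arguments, series expansions and a directed model. In it, the globule attaches only when the wall attraction exceeds a positive threshold. Owczarek, Rechnitzer, Krawczyk and Prellberg [3] later simulated much longer chains and proposed instead that any attraction suffices. To our knowledge the question has remained open, and no published proof establishes these collapsed phases for an undirected self-avoiding chain.

Here we settle the question in favour of [2], for exactly the model of [2,3]. We also derive the three collapsed phases of [2], at nonzero temperature, for a chain with occasional long bonds.

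Sec. II defines the model and its phases. Sec. III reviews earlier work and states the results. Sec. IV treats the weakly attractive wall, and Sec. V contains the low temperature calculation.

## II. Model and Definitions

Fix $d\ge2$, an integer $R\ge1$ and $\lambda\in[0,1]$. Distances are measured in the maximum norm, and a *unit edge* joins nearest neighbours of $\mathbb Z^d$. A chain $\gamma$ is a sequence of $N$ distinct sites with $x_d\ge0$. It starts at the origin, and consecutive sites are joined by bonds of length at most $R$. A bond is *long* if it is not a unit edge.

Let $\ell$ be the number of long bonds and $s$ the number of monomers on the wall $x_d=0$. Let $m$ be the number of nearest-neighbour pairs of monomers, minus $N-1$. The partition function is
$$Z_N(u,\omega)=\sum_\gamma \lambda^{\ell}u^{m}\omega^{s}.$$
For $\lambda=0$ this is the model of [2,3].

Put $b=\frac12\log u$ and $h=\log\omega$. If $|\partial\gamma|$ counts the unit edges of $\mathbb Z^d$ with exactly one end in $\gamma$, then
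$$u^m=u^{(d-1)N+1}e^{-b|\partial\gamma|}.\tag{1}$$

We distinguish three collapsed phases.

- In the desorbed collapsed (**DC**) phase the chain is a compact $d$-dimensional body with $s=O(1)$.
- In the surface-attached globule (**SAG**) phase it is such a body with $s$ of order $N^{1-1/d}$.
- In the adsorbed collapsed (**AC**) phase it is a compact $(d-1)$-dimensional film with $s$ of order $N$.

The mean $\langle s\rangle$ increases with $\omega$. Let $\omega_{c1}(u)$ be the supremum of the $\omega$ for which it is bounded in $N$, and $\omega_{c2}(u)$ the supremum of those for which it is $o(N)$. "Typically" means with probability tending to one as $N\to\infty$ at fixed $u,\omega$.

## III. The phase diagram

We first recall what is known. For $u=1$, Hammersley, Torrie and Whittington [4] proved that the free energy per monomer is independent of $\omega$ up to some $\omega>1$, and Madras [5] gave a shorter proof. Free energy results with self-interaction appear in [6,7]. Such results give only $s=o(N)$, which holds in both the DC and the SAG phase.

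The surface transition has been proved for partially directed walks in two dimensions [8,9]. For undirected chains with extended bonds, Ueltschi [10] and Hammond and Helmuth [11] treated weak self-attraction. The evidence for the undirected collapsed phases is numerical [2,3,12].

**Theorem 1.** *Let $d\ge2$, $R\ge1$, $0\le\lambda\le1$ and $u>0$. There is $\omega_0(u)>1$ such that for each $0<\omega<\omega_0(u)$ there are $c,C>0$ with*
$$c\le \frac{Z_N(u,\omega)}{Z_N(u,1)}\le C,\qquad \mathbb P(s\ge k)\le Ce^{-ck}\qquad\text{for all }N,k .$$
*If $\lambda=0$, then typically all but $N^{1/4}$ monomers are farther than $c\log N$ from the wall. If also $u\ge1$, one may take*
$$\omega_0(u)=\left(1+\frac{u^{3-4d}}{(2d-1)^2}\right)^{1/3}.\tag{2}$$

Thus $\omega_{c1}(u)>1$, and the surface free energy does not depend on $\omega$ near $\omega=1$. This excludes the alternative diagram of [3].

For the second result, put
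$$\tau(x)=2d\,(b+x)^{1-1/d}\,(b+x-h/2)^{1/d}.$$
Then $\tau(0)N^{1-1/d}$ is the zero temperature surface energy found in [2], in units of $k_BT$. We say that the chain *has shape* $B$ if it differs from some translate of $B$ in $O(N/\sqrt b)$ sites. The $O$-constants below depend only on $d,R,\lambda,\theta$.

**Theorem 2.** *Let $d\ge2$, $R\ge15$ and $0<\lambda\le1$. There are $c,C$, depending only on $d,R,\lambda$, such that the following hold for every $u\ge C$.*

*(a) There is $f(u)$ such that, for $1\le\omega\le u/C$ and all large $N$,*
$$\tau(-c)\le \frac{Nf(u)-\log Z_N}{N^{1-1/d}}\le\tau(c).$$

*(b) **DC.** For $\omega<\omega_0(u)$, $\langle s\rangle$ is bounded, and typically the chain has the shape of a cube of volume $N$.*

*(c) **SAG.** For $C\le\omega\le u/C$, typically $\frac12\le s/N^{1-1/d}\le Cb$. Let $\omega=u^\theta$, with $0<\theta<1$ and $u$ large depending on $\theta$. Then typically the chain has the shape of a box of volume $N$ whose height is $1-\theta$ times each of its other sides, and*
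$$s/N^{1-1/d}=(1-\theta)^{-(1-1/d)}+O(b^{-1/2}).$$

*(d) **Adsorption.** For $\omega\ge Cu$, typically $s\ge N/2$.*

*(e) **AC.** For $d\ge3$ and $\omega\ge u^C$, typically the chain has the shape of a $(d-1)$-dimensional cube of $N$ sites in the wall. There is $f'(u,\omega)$ such that, for all large $N$,*
$$2(d-1)(b-c)\le\frac{Nf'-\log Z_N}{N^{1-1/(d-1)}}\le2(d-1)(b+c).$$

In particular, for large $u$,
$$1<\omega_{c1}(u)\le C,\qquad u/C\le\omega_{c2}(u)\le Cu .$$

Theorem 2 allows any $\lambda>0$ but not $\lambda=0$, where a parity obstruction invalidates Lemma 1 below. We do not determine the behaviour inside the two transition windows, the limit $\omega_{c1}\to1$ predicted in [2], or the multicritical points.

## IV. The weakly attractive wall

As in [4,5], we push parts of the chain through the wall. The additional step is to lift the chain back into the half space and trim its free end. This compares $Z_N$ with itself, so no estimate of its growth is needed. Averages in this section are at $\omega=1$, and constants may depend on $u$. Let $e$ be the upward unit normal.

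**Moves for $\lambda=0$.** A move replaces a bond $(x,y)$ in the wall by $x,\,x-e,\,y-e,\,y$. Every maximal run of consecutive wall monomers, except possibly the first and last, has at least two sites. We can therefore select $k(\gamma)\ge(s-3)/3$ disjoint wall bonds that avoid the origin.

**Moves for $\lambda>0$.** Let $x$ be a wall monomer other than a chain end. Let $y$ be a neighbour of $x$ along the chain, and $\bar y$ the projection of $y$ on the wall. There are three moves.

1. If $y_d<R$, insert $x-e$ between $x$ and $y$.
2. If $y_d=R$ and $\bar y$ is vacant, insert $x-e,\bar y$ between them.
3. If $y_d=R$ and $y$ has two chain neighbours on the wall, replace $y$ by $\bar y-e$.

Suppose $x$ admits no move. Then both its neighbours have height $R$, lie above wall monomers, and are bonded to no other wall monomer. Projection is injective at height $R$, so at most $s/2$ monomers $x$ admit no move. We can thus select $k(\gamma)\ge s/C-C$ moves, at sites farther than $4R$ from each other and from the origin.

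**Counting.** Apply any $j$ of the selected moves. Prepend the site $-e$, translate by $e$, and keep the first $N$ monomers. The result is an allowed chain $\gamma'$, and the weight of $\gamma$ is at most $C^{j+1}$ times that of $\gamma'$.

Given $\gamma'$ and $j$, the discarded tail has at most $2j+1$ steps. Once it is restored, the $j$ later visits to the wall mark the moves, and each can be undone in at most four ways. There are thus at most $C^{j+1}$ preimages. Summing over $\gamma'$ gives
$$\left\langle\binom{k}{j}\right\rangle\le B^{j+1},\qquad\text{hence}\qquad \left\langle\Big(1+\frac1{2B}\Big)^{k}\right\rangle\le2B,$$
with $B$ independent of $N$.

Consequently $\langle\omega^s\rangle=Z_N(u,\omega)/Z_N(u,1)$ is bounded for each $\omega$ below some $\omega_0>1$. It is bounded below by $\omega^{\langle s\rangle}$, by Jensen's inequality. The tail bound follows from Markov's inequality at a slightly larger $\omega$. By Hölder's inequality, events typical at $\omega=1$ are typical for all $\omega<\omega_0$.

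Now let $\lambda=0$ and $u\ge1$. Each move increases $m$ by at least one and is undone uniquely. Each tail step has at most $2d-1$ choices and adds at most $2d-1$ to $m$. Hence
$$u^j\left\langle\binom kj\right\rangle\le\big[(2d-1)u^{2d-1}\big]^{2j+1},$$
which gives Eq. (2).

**Distance from the wall.** Let $\lambda=0$, and let $n_i$ count the monomers at height $i$. A monomer with no horizontal bond is a chain end or has a monomer directly below it. So at height $i\ge1$ there are $q\ge(n_i-4n_{i-1}-2)/3$ disjoint horizontal bonds with both sites below them vacant.

Push $j$ of these bonds down, and trim $2j$ monomers from the end. With the tail restored, the moves are identified by a subset of the $n_{i-1}+2j$ monomers at height $i-1$. Thus $\langle2^{-n_{i-1}}\binom qj\rangle\le C^j$, and so $\langle2^{-n_{i-1}}(1+\frac1{2C})^q\rangle\le2$.

Jensen's inequality gives $\langle n_i\rangle\le C(1+\langle n_{i-1}\rangle)$, and therefore $\langle n_i\rangle\le C^{i+1}$. Summing over $i\le c\log N$ and using Markov's inequality completes the proof of Theorem 1. ∎

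## V. Low temperature calculation for the undirected polymer

The interior of an undirected globule has an unknown entropy per monomer. We show that its contribution in any region equals a volume term, up to an error per unit surface that is independent of $b$. For large $b$, the surface energy then dominates the error.

From now on $R\ge15$, $\lambda>0$ and $b$ is large. Constants depend only on $d,R,\lambda$. We treat two cases together.

- **Bulk case.** Put $D=d$ and $\eta=h/2$, with $1\le\omega\le u/C$. All sites of $\mathbb Z^d$ are *ground* sites.
- **Film case.** Put $D=d-1\ge2$, $\eta=0$ and $g=h-2b\ge Cb$, with $C$ large. The ground sites are those of the wall, identified with $\mathbb Z^D$. Sites above it are *upper* sites.

A *face* is a unit edge between an occupied and a vacant ground site. The energy of a configuration is
$$E=b\cdot\#\{\text{faces}\}+g\cdot\#\{\text{upper monomers}\}+bU .$$
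Here $U\ge0$ counts the horizontal unit edges from upper monomers to vacant sites, plus twice the number of upper monomers with a vacancy directly below. The last two terms are absent in the bulk case.

For a fugacity $z$, define
$$\tilde Z_N=\sum_\gamma z^N\lambda^\ell e^{-E+2\eta s}.\tag{3}$$
By Eq. (1), $Z_N=u^{(d-1)N+1}z^{-N}\tilde Z_N$, with an extra factor $e^{gN}$ in the film case.

### A. Rewiring

Divide $\mathbb Z^D$ into cubic *blocks* of side $K=6R$. A *region* $A$ is a finite union of blocks, with $|A|$ sites and $|\partial A|$ outgoing unit edges. A site is *over* $A$ if it lies in $A$ or is an upper site above $A$.

Blocks are *adjacent* if they touch, possibly only at a corner. The term $*$-connected refers to adjacency, and *connected* refers to sharing a full side. A *boundary block* of $A$ is a block of $A$ or of its complement that is adjacent to a block of the other. A *polygon* is a single closed self-avoiding cycle of bonds.

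Let $W$ be a connected region. Let $F$ be a finite set of bonds forming disjoint paths. Suppose that all path ends lie in $W$ and that no bond has both ends in $W$. A corner site of a block of $W$ is *blocked* if it has degree zero in $F$, and at most one other site of $W$ within distance $R$ has degree below two.

A corner farther than $2R$ from the complement of $W$ is not blocked. If $F$ was obtained by deleting bonds from polygons, a corner that originally had two bonds to ground sites is not blocked either.

**Lemma 1.** *By adding bonds inside $W$, one can complete $F$ to a single polygon that visits every site of $W$ except the blocked corners.*

*Proof.* Use coordinates $0,\dots,K-1$ within a block. Its *core* consists of the sites with all coordinates in $[R,K-1-R]$. Let $I$ be the union of the cores in $W$ and of the segments joining the centres $(3R,\dots,3R)$ of blocks of $W$ that share a side. Then $I$ is connected by unit edges and is untouched by $F$.

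Discard the blocked corners. Call a site of $W$ *open* if its degree is below two, and regard an isolated site as a path with two ends.

*Step 1: corners.* Consider the corners meeting at one vertex of the block grid. If at least two had degree zero, none of them is blocked, and we string them into a path. If exactly one has degree zero and it is unblocked, it has two open sites within distance $R$. Only one site of $I$ is that close, so we can join the corner to an open site outside $I$. Different grid vertices do not interfere. Every remaining corner now has positive degree.

*Step 2: thinning.* As long as two open sites of $W\setminus I$ lie on different paths and within distance $R$, join them. Afterwards, any two open sites of $W\setminus I$ within distance $R$ are the ends of one path.

*Step 3: moving the ends into $I$.* For a coordinate $t$, let $\bar t$ be the nearest point of $[R,K-1-R]$. Put
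$$J(t)=\begin{cases}\{\bar t\},&t=0\text{ or }K-1,\\ \{\bar t,\bar t+1\},&0<t<3R,\\ \{\bar t,\bar t-1\},&3R\le t<K-1.\end{cases}$$
The set $T(x)=\prod_iJ(x_i)$ lies in the core of the block of $x$, within distance $R$ of $x$. It has at least two elements unless $x$ is a corner.

If $J(t)$ meets $J(t')$, then $|t-t'|\le R$. So the sets $T(x)$ of the open sites outside $I$ are disjoint, except possibly for the two ends of one path. If those two sets meet, the ends lie in one block and are not both corners. We can therefore join each open $x\notin I$ to $2-\deg x$ sites of $T(x)$, using no site twice. The set of open sites is now exactly $I$.

*Step 4: sweeping.* The vertices of a finite connected graph can be ordered so that consecutive ones are at graph distance at most three [13]. Order $I$ in this way and split the list into triples, allowing the first group to be shorter. Any two sites in consecutive groups are within distance $15\le R$.

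Treat the groups in turn. Within a group, join ends of different paths for as long as possible. At most two ends remain, and they belong to one path. The next group has three open sites, so it meets at least two paths. Attach a single remaining end to a path other than its own, or attach two remaining ends to two different paths. No cycle is formed. In the last group exactly one path remains, and we close it. ∎

A *pattern* $\xi$ on a region $A$ consists of a finite set $O$ of occupied sites over $A$ and a set of bonds meeting $O$. We impose the following conditions.

- Sites of $O$ have degree two, other sites over $A$ have degree zero, and no degree exceeds two.
- There is no cycle.
- No upper site over a boundary block is used.

Blocked corners of $\xi$ are defined as above, with the complement of $A$ in place of $W$. Let $v(\xi)$ be the number of unit edges leaving $A$ from vacant ground sites, plus $2D$ times the number of blocked corners. Set
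$$w(\xi)=z^{|O|}\lambda^{\ell_A}e^{-E_A-bv},\qquad Y_z(A)=\sum_\xi w(\xi),$$
where $\ell_A$ and $E_A$ include only bonds and edges with both ends over $A$.

The *restriction* of a chain or polygon to $A$ consists of its monomers over $A$ and the bonds meeting them. If no upper monomer lies over a boundary block, there are at most $C^{|A|+n}$ patterns or restrictions with $n$ upper monomers. Indeed, we can specify the ground sites and their bonds, and then trace the upper excursions bond by bond. We use this count repeatedly. We also use the standard bound $C^n$ on the number of $*$-connected sets of $n$ blocks containing a given block.

A block is *empty* if there is no monomer over it, and *tall* if there is an upper monomer over it. It is *full* if it is not tall and all its ground sites are occupied.

For a rectangular region $Q$, called a *box*, let $\Xi_z(Q)$ be the sum of $z^{|O|}\lambda^\ell e^{-E_Q}$ over the polygons over $Q$ whose outer three layers of blocks are full. Let $\nu_Q$ be the corresponding probability measure, and put
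$$p(z)=\limsup_{\text{cubes }Q}\,|Q|^{-1}\log\Xi_z(Q).$$

The function $p$ is nondecreasing. It is nonnegative, since Lemma 1 gives a polygon occupying just the three outer layers. Counting shows that $p\le p_{\max}$, a constant, for $z\le1/\lambda$, and that $p=0$ for $z\le z_0=\frac12(2R+1)^{-d}$. We only use
$$z_0e^{-p_{\max}/2}\le z\le1/\lambda .\tag{4}$$

**Lemma 2.** *Let a box $Q$ be the disjoint union of a connected region $W$ and pairwise nonadjacent regions $A_i$. Suppose its outermost layer of blocks lies wholly in one of these regions. Let $\xi_i$ be patterns on the $A_i$ with no bond leaving $Q$. Then there is a polygon with restrictions $\xi_i$ whose monomers over $W$ are the ground sites other than blocked corners. Its weight is at least $e^{-C_1|W|}\prod_iw(\xi_i)$.*

*Proof.* Apply Lemma 1 to the union of the patterns. A blocked corner is within $2R$ of some $A_i$. Since $K=6R$, no other pattern affects its $R$-neighbourhood, so it is a blocked corner of $\xi_i$. Every face not internal to an $A_i$ is therefore paid for by some $v(\xi_i)$. The sites of $W$ and the bonds meeting them cost at most $e^{C_1|W|}$. ∎

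This map from patterns to polygons is injective, because the patterns are recovered by restriction.

### B. Free energy of the dense interior

In the film case, link tall blocks that are at most three blocks apart, and call the resulting classes *clusters*. The *hull* of a cluster consists of the blocks within two blocks of it. It is connected, and it neither contains nor is adjacent to a tall block of another cluster.

**Lemma 3.** *Under $\nu_Q$, the probability that a given block belongs to a cluster with $n$ upper monomers is at most $e^{-gn/2}$.*

*Proof.* The hull $W$ has $|W|\le Cn$. Delete the upper monomers over $W$ and all bonds with both ends over $W$, and apply Lemma 1. No previously occupied corner is blocked, so the outer layers remain full. The weight is multiplied by at least $e^{gn-Cbn}$. The map is at most $C^n$ to one, and the claim follows because $g/b$ is large. ∎

In particular, the mean number of upper monomers over a block is at most $e^{-b}$.

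A *trimming* of $A$ is a region $A'\subset A$ such that each block of $A\setminus A'$ is connected to the complement of $A$ by a path of blocks avoiding $A'$. We say that **(P$_z$)** holds if every region $A$ has a trimming with
$$\log Y_z(A')\ge-C_2|\partial A|+C_1|A\setminus A'|.$$
The constant $C_2$ is supplied by Lemma 5, whose proof does not use (P$_z$).

We use contours as in Pirogov–Sinai theory [14]. A block is *good* if it and its adjacent blocks are all full or all empty, and *bad* otherwise. Let $\Gamma$ be a finite $*$-connected set of blocks such that all other blocks adjacent to it are good.

In each connected component of the complement of $\Gamma$, the blocks adjacent to $\Gamma$ form a connected set, by Kesten's boundary lemma in the form proved in [15]. These blocks are therefore all full or all empty. We label the component $+$ or $-$ accordingly. No bond leaves a $-$ component, because it would start in an empty block. Hence a chain or polygon with a monomer over or adjacent to $\Gamma$ avoids all $-$ components.

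Let $W$ be $\Gamma$ together with its adjacent blocks. It is connected. Let $A$ and $V$ be the parts of the $+$ and $-$ components outside $W$. They are not adjacent. The boundary blocks of $A$ are full, and those of $V$ are empty.

The *contour* is $\Gamma$ together with the restriction of the configuration to $W$. Its *size* $n$ is the number of faces inside $W$ plus the number of upper monomers over $W$. Each bad block has such a face or monomer within one block of it. So if at least a third of the blocks of $\Gamma$ are bad, then $|W|\le Cn$.

**Lemma 4.** *If (P$_z$) holds, then in every box each ground site is vacant with $\nu_Q$-probability at most $e^{-b/2}$.*

*Proof.* Regard the outside of $Q$ as full, and let $\Gamma$ be a $*$-component of bad blocks. Fix its contour. A polygon with this contour is determined by its restriction $\xi$ to $A\cap Q$, which is a pattern with $v=0$. The weight of the polygon is at most $C^ne^{-bn}w(\xi)$.

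Let $V'$ be the trimming of $V$ given by (P$_z$). Apply Lemma 2 to $\xi$ and an arbitrary pattern on $V'$, rewiring the connected region $W\cup(V\setminus V')$. Blocked corners occur only in formerly empty blocks, so the outer layers remain full. Hence
$$\Xi_z(Q)\ge e^{-C_1|W|-C_2|\partial V|}\sum_\xi w(\xi).$$
Since $|\partial V|\le2D|W|$, the contour has probability at most $C^ne^{-bn}$.

A vacant site lies in $W\cup V$ for some contour, as one sees by following its row of blocks to the first bad block. That contour passes within distance $Cn$ of the site, so there are at most $C^n$ possibilities of size $n$. The sum over $n\ge1$ is at most $e^{-b/2}$. ∎

**Lemma 5.** *Suppose the conclusion of Lemma 4 holds at $z$. Then for $t\ge0$, every region $A$ has a trimming with*
$$\log Y_{ze^{-t}}(A')\ge(p(z)-2t)|A|-C_2|\partial A|+C_1|A\setminus A'|.\tag{5}$$

*Proof.* Sample a polygon from $\nu_Q$, and write $\xi_A$ for its restriction to $A$. Write its log-weight as a sum $\sum_x\phi_x$ over blocks. Each face and each long bond is shared equally between its ends, and the other terms are assigned to their monomers. With $\mathsf H$ denoting Shannon entropy, put
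$$\Phi(A)=\mathsf H(\xi_A)+\sum_{x\subset A}\mathbb E\phi_x,\qquad\text{so that}\quad \Phi(Q)=\log\Xi_z(Q).$$

For a tall block $x$, let $\Delta_x$ record the hull of its cluster and the restriction to that hull. For other blocks, let $\Delta_x$ be a fixed symbol. Lemma 3 and the bound $C^n$ on the number of records of size $n$ give $\mathsf H(\Delta_x)\le C$. It follows that the entropy of a single block is bounded as well.

Shearer's inequality [16] states that if a family of index sets covers each index $r$ times, then the sum of their entropies is at least $r$ times the total entropy. Apply it to the sets $(A+y)\cap Q$, with $y\in K\mathbb Z^D$. Since the energy terms are additive,
$$\sum_y\Phi\big((A+y)\cap Q\big)\ge K^{-D}|A|\,\Phi(Q).$$
Translates within $4K$ of $\partial Q$ contribute at most $o(|Q|)$. Let $Q$ grow along cubes that realise $p(z)$. Then some interior translate, again called $A$, satisfies $\Phi(A)\ge p(z)|A|-o(1)$.

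Let $\Delta$ list the $\Delta_x$ for the boundary blocks of $A$. Remove the corresponding hulls from $A$ to obtain $A'$. In the bulk case $A'=A$. The region $A'$ is a trimming with no tall boundary block, so $\xi_{A'}$ is a pattern. We have
$$\mathsf H(\xi_A)\le C|\partial A|+\mathsf H(\xi_{A'}\mid\Delta),\qquad \mathbb E|A\setminus A'|\le Ce^{-b}|\partial A|.$$

A blocked corner of $\xi_{A'}$ must be vacant in the polygon. Each contribution to $v$ thus comes from a vacant site near $\partial A$, or from a site near $A\setminus A'$. Therefore $\mathbb Ev\le Ce^{-b/2}|\partial A|$. Moreover, $\sum_{x\subset A\setminus A'}\phi_x\le C|A\setminus A'|$, and the mean number of monomers over $A$ is at most $2|A|$.

For any distribution on patterns, entropy plus mean log-weight is at most $\log Y$. Apply this conditionally on $\Delta$, at fugacity $ze^{-t}$. Dropping the penalties shared with the complement of $A'$ only increases the weight. We obtain
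$$\mathbb E\big[\log Y_{ze^{-t}}(A')-C_1|A\setminus A'|\big]\ge(p(z)-2t)|A|-C_2|\partial A|-o(1).$$
There are finitely many trimmings, so one of them satisfies Eq. (5). ∎

**Lemma 6.** *There is $z_*$ in the range (4) such that $p(z_*)=0$ and (P$_{z_*}$) holds.*

*Proof.* Lemma 1 gives a polygon filling a large box. Its restriction to $A$ has weight at least $(z\lambda)^{|A|}$. Thus (P$_z$) holds at $z=1/\lambda$, with $A'=A$.

By Lemmas 4 and 5, the property passes from $z$ to $ze^{-p(z)/2}$. Iterating gives a nonincreasing sequence that stays in the range (4). Let $z_*$ be its limit. Convergence forces $p\to0$ along the sequence, so $p(z_*)=0$ by monotonicity. The property passes to the limit, because each $A$ has finitely many trimmings and $Y_z$ is continuous in $z$. ∎

**Lemma 7.** *Assume (P$_z$). Let $W$ be a connected region, disjoint from $A$, that contains all outside blocks adjacent to $A$. Then*
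$$\log Y_z(A)\le p(z)|A|+C|W|.$$

*Proof.* The set $A\cup W$ fits, with a margin, into a cubic tile of side at most $C|W|$. Form a cube $Q$ from $k^D$ such tiles and a surrounding shell four blocks thick.

Connect the copies of $W$ to each other and to the shell by corridors of volume at most $C|W|$ per tile. The corridors leave $W$ from a leftmost block and follow the margins, so they avoid the copies of $A$. The copies of $W$, the corridors and the shell form a connected region $W^*$ with
$$|W^*|\le Ck^D|W|+O(k^{D-1}).$$

Let $B$ be the part of $Q$ outside $W^*$ and the copies of $A$. Trim it using Lemmas 4 and 5 with $t=0$. Lemma 2 gives
$$\log\Xi_z(Q)\ge k^D\log Y_z(A)+p(z)|B|-C|W^*|.$$
The left side is at most $p(z)|Q|+o(k^D)$. Divide by $k^D$ and let $k\to\infty$. ∎

### C. Effective surface energy

Take $z=z_*$ in Eq. (3). This defines $f$ and $f'$. In the bulk case $z_*$ does not depend on $\omega$. Write
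$$\mathcal N=N^{1-1/D},\qquad \tau(x)=2D(b+x)^{1-1/D}(b+x-\eta)^{1/D},$$
which agrees with the earlier $\tau$ in the bulk case. We prove that, for large $N$,
$$e^{-\tau(c)\mathcal N}\le\tilde Z_N\le e^{-\tau(-c)\mathcal N}.\tag{6}$$

**Lower bound.** Let $Q$ be a box with sides at least $9K$. Apply (P$_{z_*}$) to $Q$ minus its four outer layers, and then apply Lemma 2. This gives $\Xi_{z_*}(Q)\ge e^{-C|\partial Q|}$.

Put $\varepsilon=4e^{-b/2}$. By Lemmas 3 and 4, polygons whose length is within $\varepsilon|Q|$ of $|Q|$ carry at least half of this weight. So for some length $M(Q)$ in that range, the polygons of length $M(Q)$ have total weight at least $e^{-C|\partial Q|}$.

Choose a first box $Q_1$ of volume $(1-o(1))N/(1+\varepsilon)$, with $M(Q_1)\le N$. At most $3\varepsilon N$ monomers remain. While the remainder $r$ exceeds a fixed constant, add the largest cube $Q_j$ of volume at most $r/2$, and subtract $M(Q_j)$. The remainders decrease geometrically, so
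$$\sum_{j\ge2}|\partial Q_j|\le C(\varepsilon N)^{1-1/D}.$$

Place the boxes side by side along the first axis in the positive orthant, starting at the origin. Let $W$ be the row of blocks along that axis. Extend it beyond the last box by a bounded number of new blocks, so that there are at least $N$ monomers in all.

Delete the bonds inside $W$. No corner is blocked, so Lemma 1 merges the polygons into one. The losses in weight and multiplicity are at most $C^{|W|}$, and $|W|\le C\sum_j|\partial Q_j|$. Open the polygon at the origin and discard its bounded excess of monomers, at a cost independent of $N$.

Restoring the outer faces, and the wall reward in the bulk case, gives
$$-\log\tilde Z_N\le(b+C)\sum_j|\partial Q_j|-2\eta\,(\text{base area of }Q_1)+o(\mathcal N).$$
Give $Q_1$ equal horizontal sides and a height-to-width ratio tending to $(b+C-\eta)/(b+C)$. It then contributes at most $(\tau(C)+o(1))\mathcal N$. The other boxes contribute at most $\mathcal N$ for large $b$. Since $\tau'(x)\ge2D$, increasing the constant proves the lower bound.

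**Upper bound.** Regard the chain as surrounded by empty blocks. In the bulk case this includes the blocks below the wall. Let $\Gamma_0$ be the $*$-component of bad blocks containing the lexicographically first one. The unbounded component of its complement is labelled $-$. Each chain end therefore lies over $\Gamma_0$ or over a bounded component.

Join the block of each end to $\Gamma_0$ by a segment of blocks parallel to the first axis. Each segment has at most as many blocks as $\Gamma_0$. Let $\Gamma$ be the $*$-component containing $\Gamma_0$ in the union of the bad blocks and the two segments. At least a third of its blocks are bad, and its unbounded complementary component is still labelled $-$. It contains the origin, so there are at most $C^n$ such contours of size $n$.

Both chain ends lie over $\Gamma$, so the restriction to $A$ is a pattern with $v=0$. By Lemmas 6 and 7, $Y_{z_*}(A)\le C^n$.

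Let $S$ be the union of $A$ and the occupied ground sites of $W$. It is determined by the contour and contains every ground monomer. Let $a_i$ be the number of its boundary edges in direction $i$. These edges are faces inside $W$, so $\sum_ia_i\le n$. In the bulk case, $2s\le a_D$.

Chains with a given contour thus have total weight at most $C^ne^{-bn+\eta a_D}$. For a large constant $c_0$, put
$$\mathcal P(S)=(b-c_0)\sum_ia_i-\eta a_D .$$
Summing over contours gives, for every $x$,
$$\text{weight of the chains with }\mathcal P(S)\ge x\ \ \le\ e^{-x}.\tag{7}$$

Let $\pi_i$ denote projection along axis $i$. Then $a_i\ge2|\pi_iS|$. The Loomis–Whitney inequality [17] states that $\prod_i|\pi_iS|\ge|S|^{D-1}$. With the arithmetic–geometric mean inequality, this gives
$$\mathcal P(S)\ge\tau(-c_0)\,|S|^{1-1/D}.\tag{8}$$
In the bulk case $|S|\ge N$, and Eq. (6) follows.

In the film case we must also control the upper monomers. Replace $g$ by $g-1$ while keeping $z_*$ fixed. Property (P$_{z_*}$) persists, since weights increase. By convexity of $\log\Xi$ in $g$, and by Lemma 3 at $g-1$, the new value of $p$ is at most $e^{-b}$. Lemma 7 then gives, in terms of the original weights,
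$$\sum_\xi w(\xi)\,e^{\#\{\text{upper monomers of }\xi\}}\le\exp\big(e^{-b}|A|+Cn\big).$$
At most $n$ upper monomers lie over $W$. Summing over contours, we find
$$\text{weight of the chains with }|S|\le2N\text{ and }N-s>N/b\ \ \le\ e^{-N/(2b)}.\tag{9}$$
All other chains have $|S|\ge(1-1/b)N$. Eqs. (7) and (8) now prove Eq. (6) in this case too. This establishes Theorem 2(a) and the inequalities in (e).

### D. Macroscopic shape

Put $\theta=\eta/b$, and suppose that $\theta\in[0,1)$ is fixed. By Eqs. (6) and (7), typically
$$\mathcal P(S)\le(\tau(c)+1)\mathcal N=\big(1+O(1/b)\big)\,\tau(-c_0)\,\mathcal N .$$
Eqs. (8) and (9) then give $|S|=(1+O(1/b))N$. They also show that $S$ and $\gamma$ differ in $O(N/b)$ sites.

View $S$ as a union of unit cubes. Then $\mathcal P$ is an anisotropic perimeter, and its minimiser at fixed volume is a box of aspect ratio $1-\theta+O(1/b)$. We use the theorem of Figalli, Maggi and Pratelli [18]: if a set has anisotropic perimeter at most $1+\delta$ times the minimum at its volume, then it differs from a translate of the minimiser in a volume fraction at most $C(D)\sqrt\delta$.

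Here $\delta=O(1/b)$. This proves the shape statements in (c) and (e), and the cubic shape at $\omega=1$.

### E. Phase boundaries

**The DC phase.** By Sec. IV, events typical at $\omega=1$ are typical for all $\omega<\omega_0(u)$. Together with Theorem 1, this proves (b).

**The SAG phase.** We work in the bulk case and display the dependence on $h$. The arithmetic–geometric mean inequality gives $\tau_h(c)\le2d(b+c)-h$, while $\tau_0(-c)=2d(b-c)$. Hence
$$\mathbb P(s\le\mathcal N/2)\le e^{h\mathcal N/2}\,\frac{\tilde Z_N(0)}{\tilde Z_N(h)}\le e^{-(h/2-4dc)\mathcal N},$$
which tends to zero once $h>8dc$.

Enlarge $C$ so that Eq. (6) also applies at $h+1$. Then
$$\mathbb P(s\ge x\mathcal N)\le e^{-x\mathcal N}\,\frac{\tilde Z_N(h+1)}{\tilde Z_N(h)}\le e^{(\tau_h(c)-x)\mathcal N},$$
so typically $s\le Cb\,\mathcal N$.

For $h=2\theta b$, apply Eq. (6) at $h$ and at $h\pm\sqrt b$. Expanding $\tau$ gives
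$$\log\big\langle e^{\pm\sqrt b\,s}\big\rangle\le\Big[\pm\sqrt b\,(1-\theta)^{-(1-1/d)}+O(1)\Big]\mathcal N .$$
Markov's inequality completes the proof of (c).

**Adsorption.** The film expression for $E$ is an identity for every $d\ge2$ and every $g=\log(\omega/u)$. Use it with $z=1$ and $g>0$. A chain that fills a $(d-1)$-dimensional cube of the wall row by row has weight $e^{-o(N)}$. All chains with $s<N/2$ together have weight at most $(2R+1)^{dN}e^{-gN/2}$. This is exponentially smaller when $\omega\ge Cu$, which proves (d) and completes the proof of Theorem 2. ∎
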